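\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gen}{\mathrm{g}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{definition}{section}
\numberwithin{equation}{section}

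\begin{document}
\title{Borger's conductor and the Abbes--Saito filtration\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borger defined an Artin conductor over a complete discrete valuation field with imperfect residue field by passing to its generic residual perfection. He asked whether the resulting ramification filtration is that of Abbes--Saito. Xiao answered this in equal characteristic. We answer it affirmatively in mixed characteristic, for every prime, rank and absolute ramification index. We also determine which residual perfections compute the conductor of a given representation. In mixed characteristic, it is enough to adjoin roots of a suitable $p$-basis whose order is bounded in terms of the degree and the absolute ramification index.
\end{abstract}

\section*{Introduction}

Let $K$ be a complete discrete valuation field whose residue field $F$ has characteristic $p>0$, and let $G_K$ be its absolute Galois group. When $F$ is perfect, $G_K$ carries the classical upper numbering filtration $(G^s_{K,\cl})$, which defines the Artin conductor \cite{Se68}. When $F$ is imperfect, the classical construction is not compatible with quotients.

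Two remedies were proposed at about the same time. Abbes--Saito \cite{AS02} defined a filtration $(G_K^r)$ by rigid geometry. We write $\Art(V)$ for the corresponding conductor of a representation $V$. Borger \cite{Bo04} constructed a moduli space of the extensions of $K$ with ramification index one and perfect residue field. Its generic point gives a canonical extension $K^{\gen}$, the generic residual perfection. Borger's conductor $\Art_B(V)$ is the classical Artin conductor of the restriction of $V$ to $K^{\gen}$, and his filtration is the image of the classical filtration of $G_{K^{\gen}}$.

In the introduction of \cite{Bo04}, Borger raised the question of whether the two filtrations agree up to a shift by one. He proved in \cite{Bo02} that, in rank one, his conductor is the non-logarithmic variant of Kato's conductor. In arbitrary rank, Xiao obtained the following result by means of $p$-adic differential equations.

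\begin{thm}[{\cite[Section 5.4]{Xi10}}]
If $K$ has characteristic $p$, then $\Art_B(V)=\Art(V)$.
\end{thm}

The mixed characteristic case was left open in \cite[Remark 3.2.14]{Xi12}, where a comparison is expected when the absolute ramification index is large compared with the degree of the extension. We prove the comparison with no such restriction.

\begin{thm}[Theorem \ref{main}]
Let $K$ be of any characteristic. For every rational number $r>0$, the image of
\[
G^{r-1}_{K^{\gen},\cl}\longrightarrow G_K
\]
is $G_K^r$. In particular, $\Art_B(V)=\Art(V)$ for every representation $V$.
\end{thm}

We prove a more precise statement, which concerns all points of the moduli space. A residual perfection computes $\Art(V)$ exactly when its first-order coordinates avoid finitely many affine hyperplanes attached to $V$ (Theorem \ref{criterion}). We also identify the logarithmic version of Borger's conductor suggested by Kedlaya \cite[Section 3.6]{Ke07} with the Swan conductor of Abbes--Saito (Theorem \ref{log}).

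The deep input is Saito's theory of the characteristic form \cite{Sa23}. Saito used it to reduce the Abbes--Saito filtration to the classical one along what he calls tangentially dominant extensions, and he pointed out the similarity with Borger's approach \cite{Sa20}. Our proof follows this strategy. The additional step is a computation of the map on cotangent spaces in Borger's coordinates (Proposition \ref{cotangent}).

In mixed characteristic, the different of an extension is bounded in terms of its degree and the absolute ramification index. This lets us replace $K^{\gen}$ by a radical extension of bounded exponent, over which the given extension has separable residue field extension and its Abbes--Saito filtration becomes the classical one (Corollary \ref{finite}).

Section 1.1 collects the properties of the Abbes--Saito filtration that we use. Section 1.2 recalls residual perfections and contains the cotangent computation. Section 2 proves the comparison theorems and the statement at finite level.

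\tableofcontents

\section{Ramification theory}

Throughout, $K$ is a complete discrete valuation field with valuation ring $\calO_K$, uniformizer $\pi$, and residue field $F$ of characteristic $p>0$. We fix a separable closure $\bar K$, with residue field $\bar F$, and normalize the valuation $v$ on $\bar K$ by $v(\pi)=1$. A \emph{representation} is a finite-dimensional representation of $G_K$ with open kernel, over a field of characteristic different from $p$. Extending scalars does not change conductors, so we assume that this field is algebraically closed.

\subsection{Ramification groups}

Let $L\subset\bar K$ be a finite Galois extension of $K$ with group $G$, inertia group $I$, and wild inertia group $P$. Abbes--Saito define decreasing filtrations $(G^r)$ and $(G^r_{\log})$ by normal subgroups, indexed by rational numbers $r>0$. They are compatible with quotients, and hence give filtrations of $G_K$ by closed subgroups. Put $G^{r+}=\bigcup_{s>r}G^s$ and $\Gr^rG=G^r/G^{r+}$.

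\begin{prop}[{\cite[Section 3]{AS02}}]\label{AS}
\leavevmode
\begin{enumerate}
\item Both filtrations are left continuous, and their jumps are rational. We have $G^r=I$ for $0<r\le 1$, and $G^{1+}=P$.
\item If $F$ is perfect, then $G^r=G^{r-1}_{\cl}$.
\item We have $G_K^{r+1}\subset G^r_{K,\log}\subset G_K^r$.
\item If $M/K$ is a finite tamely ramified extension of ramification index $m$, then $G^{mr}_{M,\log}=G^r_{K,\log}$.
\end{enumerate}
\end{prop}

\begin{definition}
The Artin conductor and the Swan conductor of a representation $V$ of $G$ are
\[
\Art(V)=\int_0^\infty\codim V^{G^r}\,dr,\qquad
\Sw(V)=\int_0^\infty\codim V^{G^r_{\log}}\,dr.
\]
\end{definition}

The integrands are step functions. If $F$ is perfect, then $\Art(V)$ is the classical Artin conductor by Proposition \ref{AS} (2).

Define the cotangent space of $K$ as the $\bar F$-vector space
\[
H_K=\rmH_1(L_{\bar F/\calO_K}),
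\]
where $L_{\bar F/\calO_K}$ is the cotangent complex. For each $r$, fix an element of $\bar K$ of valuation $r$. We use it to trivialize the line $\frakm^r_{\bar K}/\frakm^{r+}_{\bar K}$, both for $K$ and for its extensions of ramification index one.

\begin{thm}[{Saito \cite[Section 4]{Sa23}}]\label{Saito}
Let $r>1$ be a rational number.
\begin{enumerate}
\item The group $\Gr^rG$ is an $\Fp$-vector space, and the characteristic form is an injection
\[
\ch\colon\Hom(\Gr^rG,\Fp)\longrightarrow
\Hom_{\bar F}(\frakm^r_{\bar K}/\frakm^{r+}_{\bar K},H_K)=H_K.
\]
\item Let $K'/K$ be an extension of complete discrete valuation fields of ramification index one. Choose an embedding $\bar K\to\bar K'$ over $K$, and put $G'=\Gal(LK'/K')\subset G$. Then $G'^r\subset G^r$. For a character $\chi$ of $\Gr^rG$, the map $H_K\to H_{K'}$ sends $\ch(\chi)$ to the characteristic form of the pullback of $\chi$ to $\Gr^rG'$.
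\end{enumerate}
\end{thm}

We will also need Hensel's bound for the different. We include the proof, since the residue field is arbitrary.

\begin{lemma}\label{different}
Assume that $K$ has characteristic $0$, and put $e=v(p)$. Let $d=[L:K]$, and let $p^a$ be the largest power of $p$ dividing $d$. Then the discriminant of $\calO_L$ over $\calO_K$ has valuation less than $d(ea+1)$.
\end{lemma}

\begin{proof}
We show that the different has valuation less than $ea+1$. The extension $L^P/K$ is tame, so its different has valuation $1-v(\pi_{L^P})$, where $\pi_M$ denotes a uniformizer of a field $M$.

The extension $L/L^P$ is a tower of at most $a$ extensions $M'/M$ of degree $p$. Each of them is totally ramified or has a purely inseparable residue field extension of degree $p$. Write $\calO_{M'}=\calO_M[\alpha]$, where $\alpha$ is a uniformizer in the first case and lifts a generator of the residue field in the second. If $f=X^p+\sum_{i<p}c_iX^i$ is the minimal polynomial of $\alpha$, the different is generated by
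\[
f'(\alpha)=p\alpha^{p-1}+\sum_{0<i<p}ic_i\alpha^{i-1}.
\]
In the first case, the non-zero terms have distinct valuations. In the second case, $1,\alpha,\dots,\alpha^{p-1}$ are residually linearly independent. In both cases, the valuation of the sum is the least valuation of a term. Hence
\[
v(f'(\alpha))\le v(p\alpha^{p-1})=e+v(\pi_M)-v(\pi_{M'}).
\]
Summing over the tower and adding the tame part gives the bound $ea+1-v(\pi_L)$.
\end{proof}

\subsection{Residual perfections}

\begin{definition}[{\cite[Section 1]{Bo04}}]
A residual perfection of $K$ is an extension $K'/K$ of complete discrete valuation fields of ramification index one whose residue field $F'$ is perfect.
\end{definition}

Fix a subset $T\subset\calO_K$ lifting a $p$-basis of $F$. It may be infinite. Let $K'$ be a residual perfection, and let $[\ ]\colon F'\to\calO_{K'}$ be the Teichm\"uller section. Each $t\in T$ has a unique expansion
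\begin{equation}\label{expansion}
t=[\bar t]+\sum_{j\ge1}[u_{t,j}]\pi^j,\qquad u_{t,j}\in F'.
\end{equation}
We call $u(K')=(u_{t,1})_{t\in T}$ the \emph{first-order coordinates} of $K'$.

Borger \cite[Section 1]{Bo04} shows that the $u_{t,j}$ are free coordinates on the moduli space of residual perfections. The \emph{generic residual perfection} $K^{\gen}$ corresponds to the generic point of this space. Its coefficients $u_{t,j}$ are algebraically independent over $F$, and its residue field is the perfection of $F(u_{t,j})$. The algebraic independence of the $u_{t,1}$ is the only special property of $K^{\gen}$ that we use.

\begin{definition}[{\cite[Section 3]{Bo04}}]
For a representation $V$ of $G_K$, put $\Art_B(V)=\Art(V|_{K^{\gen}})$.
\end{definition}

We now describe $H_K$. Let $A=\calO_K[X_c\mid c\in\bar F]$, and let $J$ be the kernel of the surjection $A\to\bar F$ sending $X_c$ to $c$. Then
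\[
H_K=\Ker\bigl(J/J^2\longrightarrow\Omega^1_{A/\calO_K}\otimes_A\bar F\bigr),
\]
functorially in the pair $(\calO_K,\bar F)$. For $x\in\calO_K$, put $c=\bar x^{1/p}$. The element $x-X_c^p$ lies in $J$, and its differential $-pX_c^{p-1}dX_c$ vanishes in $\Omega^1_{A/\calO_K}\otimes_A\bar F$. It therefore defines an element
\[
w(x)\in H_K.
\]
Since $X_0^p\in J^2$, the element $w(\pi)$ is the class of $\pi$.

\begin{lemma}\label{basis}
The elements $w(\pi)$ and $w(t)$, for $t\in T$, form a basis of $H_K$.
\end{lemma}

\begin{proof}
We have $L_{\bar F/\Fp}=0$ and $L_{F/\Fp}=\Omega^1_F$. The transitivity triangle for $\Fp\to F\to\bar F$ thus identifies $L_{\bar F/F}$ with $\Omega^1_F\otimes_F\bar F$, placed in homological degree one. The triangle for $\calO_K\to F\to\bar F$ then gives an exact sequence
\[
0\longrightarrow\frakm_K/\frakm_K^2\otimes_F\bar F\longrightarrow H_K
\longrightarrow\Omega^1_F\otimes_F\bar F\longrightarrow0.
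\]
The first map sends the class of $\pi$ to $w(\pi)$. Up to sign, the second is induced by the derivation $A\to\Omega^1_F\otimes_F\bar F$ that sends $x\in\calO_K$ to $d\bar x$ and kills every $X_c$. It therefore sends $w(t)$ to $\pm d\bar t$. The $d\bar t$ form a basis of $\Omega^1_F$.
\end{proof}

In particular, for a residual perfection $K'$, the space $H_{K'}$ is the line spanned by $w(\pi)$.

\begin{prop}\label{cotangent}
Let $K'$ be a residual perfection of $K$. The map $H_K\to H_{K'}$ satisfies
\[
w(\pi)\longmapsto w(\pi),\qquad w(t)\longmapsto u_{t,1}\,w(\pi)\quad(t\in T).
\]
\end{prop}

\begin{proof}
The first formula is clear. Let $J'\subset A'=\calO_{K'}[X_c\mid c\in\bar F']$ be the ideal defined as above for $K'$. For $t\in T$, the element $c=\bar t^{1/p}$ lies in $F'$, because $F'$ is perfect. Put $Y=X_c-[c]\in J'$. Since $p\in J'$, we have
\[
X_c^p=([c]+Y)^p\equiv[c]^p+p[c]^{p-1}Y\equiv[\bar t]\pmod{J'^2}.
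\]
As $\pi^2\in J'^2$, the expansion \eqref{expansion} gives
\[
t-X_c^p\equiv t-[\bar t]\equiv[u_{t,1}]\pi\pmod{J'^2}.\qedhere
\]
\end{proof}

This computation also applies when $p$ is a uniformizer and when $p=2$.

\section{Main Theorem}

Let $L/K$ be a finite Galois extension with group $G$, as in Section 1.1.

\begin{definition}\label{linear}
Let $r>1$, and let $\chi$ be a non-trivial character of $\Gr^rG$. Using Lemma \ref{basis}, write
\[
\ch(\chi)=\alpha\,w(\pi)+\sum_{t\in T}\beta_t\,w(t),
\]
where the sum is finite. We put
\[
\ell_\chi=\alpha+\sum_{t\in T}\beta_tU_t\in\bar F[U_t\mid t\in T].
\]
\end{definition}

Each $\ell_\chi$ is a non-zero polynomial by Theorem \ref{Saito} (1). For a given $L$, there are only finitely many pairs $(r,\chi)$.

\begin{thm}\label{main}
For every rational number $r>0$, the image of $G^{r-1}_{K^{\gen},\cl}$ in $G_K$ is $G^r_K$. For every representation $V$ of $G_K$, we have
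\[
\Art_B(V)=\Art(V).
\]
\end{thm}

We deduce this from a criterion that applies to every residual perfection $K'$. Choose an embedding $\bar K\to\bar K'$ over $K$, and put $G'=\Gal(LK'/K')\subset G$. The embedding induces $\bar F\to\bar F'$, so we can evaluate $\ell_\chi$ at $u=u(K')$.

\begin{lemma}\label{restriction}
\leavevmode
\begin{enumerate}
\item The inertia group $I'$ of $G'$ is contained in $I$ and surjects onto $I/P$.
\item For $r>1$, a non-trivial character $\chi$ of $\Gr^rG$ is non-trivial on $G'^r$ if and only if $\ell_\chi(u)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion holds because unramified extensions remain unramified after base change. The tame inertia groups of $K$ and $K'$ are both identified with $\varprojlim_{p\nmid m}\mu_m$ through their action on the roots $\pi^{1/m}$, since $\pi$ is a uniformizer of both fields. This gives the surjectivity.

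(2) By Theorem \ref{Saito} (2) and Proposition \ref{cotangent}, the pullback of $\chi$ to $\Gr^rG'$ has characteristic form $\ell_\chi(u)\,w(\pi)$. The assertion follows from the injectivity of the characteristic form over $K'$.
\end{proof}

We identify $\Fp$ with the group of $p$-th roots of unity of the coefficient field. We say that a character $\chi$ of $\Gr^rG$ \emph{occurs} in a representation $V$ of $G$ if it occurs in $V^{G^{r+}}$.

\begin{thm}\label{criterion}
Let $K'$ be a residual perfection with first-order coordinates $u$.
\begin{enumerate}
\item We have $G'^{\,r-1}_{\cl}=G^r$ for all $r>0$ if and only if $\ell_\chi(u)\ne0$ for all $r>1$ and all non-trivial characters $\chi$ of $\Gr^rG$.
\item For a representation $V$ of $G$, we have
\[
\Art(V|_{K'})\le\Art(V).
\]
Equality holds if and only if $\ell_\chi(u)\ne0$ for all $r>1$ and all non-trivial characters $\chi$ of $\Gr^rG$ that occur in $V$.
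\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{AS} (2), we have $G'^{\,r-1}_{\cl}=G'^r$.

(1) The condition is necessary by Lemma \ref{restriction} (2). Assume that it holds. Let $r_1>\dots>r_s$ be the jumps of $(G^r)$ greater than $1$, and put $r_{s+1}=1$. For $r>r_1$, both $G^r$ and its subgroup $G'^r$ are trivial.

Let $i\le s$, and suppose that $G'^r=G^r$ for all $r>r_i$. Then $G'^{r_i}$ contains $G^{r_i+}$. By Lemma \ref{restriction} (2), no non-trivial character of the $\Fp$-vector space $\Gr^{r_i}G$ vanishes on the image of $G'^{r_i}$. Hence $G'^{r_i}=G^{r_i}$. For $r_{i+1}<r\le r_i$, it follows that
\[
G^r=G^{r_i}=G'^{r_i}\subset G'^r\subset G^r.
\]
By induction, $G'^r=G^r$ for all $r>1$. In particular, $I'$ contains $P$. Lemma \ref{restriction} (1) now gives $I'=I$, which is the assertion for $0<r\le1$.

(2) For $r>1$, the group $G^r$ is a normal $p$-subgroup of $G$. We therefore have a decomposition into subrepresentations
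\[
V=V^P\oplus\bigoplus_{r>1}V^{(r)},
\]
where $V^{(r)}$ is the sum of the non-trivial eigenspaces of $\Gr^rG$ on $V^{G^{r+}}$. Conductors are additive, so we treat each summand separately.

On $V^P$, the groups $G^r$ and $G'^r$ act trivially for $r>1$. The groups $I$ and $I'$ have the same invariants there, by Lemma \ref{restriction} (1). Thus the two conductors of $V^P$ agree.

Let $W=V^{(r)}$. Then $\Art(W)=r\dim W$. For $s>r$, the group $G'^s\subset G^s$ acts trivially on $W$, so
\[
\Art(W|_{K'})=\int_0^r\codim W^{G'^s}\,ds\le r\dim W.
\]
By left continuity, equality holds if and only if $W^{G'^r}=0$. This means that every character of $\Gr^rG$ occurring in $W$ is non-trivial on $G'^r$. We conclude by Lemma \ref{restriction} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first-order coordinates of $K^{\gen}$ are algebraically independent over $F$, and hence over $\bar F$. No $\ell_\chi$ vanishes at them. By Theorem \ref{criterion} (1), the groups $G^{r-1}_{K^{\gen},\cl}$ and $G_K^r$ have the same image in $\Gal(L/K)$ for every finite Galois extension $L$. Both groups are compact, so the first assertion follows. The second follows from Theorem \ref{criterion} (2).
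\end{proof}

\begin{remark}
An extension $K'/K$ is tangentially dominant if $H_K\to H_{K'}$ induces an injection on symmetric algebras \cite[Definition 2.1]{Sa20}. For a residual perfection, Proposition \ref{cotangent} shows that a homogeneous polynomial $Q(w(\pi),(w(t))_t)$ is sent to $Q(1,u)\,w(\pi)^{\deg Q}$. Thus $K'$ is tangentially dominant exactly when its first-order coordinates are algebraically independent over $F$. The case $r>1$ of Theorem \ref{main} therefore also follows from Proposition \ref{cotangent} and \cite[Theorem 2.3]{Sa20}.
\end{remark}

\begin{remark}
The inequality in Theorem \ref{criterion} (2) can be strict. Suppose that $K$ has characteristic $0$ and contains the $p$-th roots of unity. Put $e'=p\,v(p)/(p-1)$, and let $V$ be the Kummer character of some $t\in T$. Over $K'$, the element $[\bar t]$ is a $p$-th power, so $V|_{K'}$ is the Kummer character of $1+[u_{t,1}/\bar t]\pi+\cdots$. Its conductor is $e'$ if $u_{t,1}\ne0$, and it is smaller otherwise. If all $u_{t,j}$ vanish, then $V|_{K'}$ is trivial.
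\end{remark}

We turn to the logarithmic filtration. Following \cite[Section 3.6]{Ke07}, we take a limit over tame base changes. For a positive integer $m$ prime to $p$, put $K(m)=K(\pi^{1/m})$.

\begin{thm}\label{log}
\leavevmode
\begin{enumerate}
\item Let $r>0$ be rational. For all sufficiently large $m$ prime to $p$, the image of $G^{mr-1}_{K(m)^{\gen},\cl}$ in $G$ is $G^r_{\log}$.
\item For every representation $V$ and every $m$ prime to $p$, we have
\[
0\le\frac1m\Art_B(V|_{K(m)})-\Sw(V)\le\frac{\dim V}{m}.
\]
In particular, $m^{-1}\Art_B(V|_{K(m)})$ converges to $\Sw(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{main} for $K(m)$, the image in question is that of $G^{mr}_{K(m)}$. If $mr>1$, Proposition \ref{AS} (3) and (4) give
\[
G^r_{K,\log}=G^{mr}_{K(m),\log}\subset G^{mr}_{K(m)}
\subset G^{mr-1}_{K(m),\log}=G^{r-1/m}_{K,\log}.
\]
By left continuity, the two outer groups have the same image in $G$ when $m$ is large.

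(2) Put $W=V|_{K(m)}$. Proposition \ref{AS} (3) gives $\Sw(W)\le\Art(W)\le\Sw(W)+\dim V$, and Proposition \ref{AS} (4) gives $\Sw(W)=m\Sw(V)$. By Theorem \ref{main}, we have $\Art(W)=\Art_B(W)$.
\end{proof}

Finally, we replace $K^{\gen}$ by algebraic extensions. Let $S\subset\calO_K$ be any lift of a $p$-basis of $F$, and put
\[
\calO_{S,n}=\calO_K[X_s\mid s\in S]/(X_s^{p^n}-s\mid s\in S).
\]
This ring is a filtered union of complete discrete valuation rings with uniformizer $\pi$. Hence it is a henselian discrete valuation ring, and its residue field is $F^{1/p^n}$. Let $K_{S,n}$ be its fraction field. The completion $K_S$ of $\bigcup_nK_{S,n}$ is a residual perfection of $K$. In $K_S$, each $s\in S$ has compatible $p$-power roots, so $s=[\bar s]$.

\begin{lemma}\label{level}
Assume that $K$ has characteristic $0$. With $d$, $a$ and $e$ as in Lemma \ref{different}, put
\[
N=d(a+1)(ea+1).
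\]
For every $S$ and every $n\ge N$, the extension $LK_{S,n}/K_{S,n}$ has separable residue field extension. It has the same Galois group and the same classical filtration as $LK_S/K_S$.
\end{lemma}

\begin{proof}
Let $B_n$ be the integral closure of $\calO_{S,n}$ in $L\otimes_KK_{S,n}$. It is free of rank $d$ over $\calO_{S,n}$, and it is a product of discrete valuation rings permuted transitively by $G$. Let $\delta_n$ be the valuation of its discriminant. Let $E_n$ be the residue field of one factor, and let $p^{i_n}$ be the inseparable degree of $E_n$ over $F_n=F^{1/p^n}$. Since $[E_n:F_n]$ divides $d$, we have $0\le i_n\le a$.

Suppose first that $i_n=0$. Each factor of $B_n$ is then obtained by adjoining a root of an Eisenstein polynomial to an unramified extension of $\calO_{S,n}$. This description persists after base change to $\calO_{S,n'}$ for $n'\ge n$, and to $\calO_{K_S}$, because these extensions have ramification index one and purely inseparable residue field extension. Thus each factor remains a discrete valuation ring with the same uniformizer. Consequently $i_{n'}=0$, and the Galois group and its lower numbering filtration do not change. It therefore suffices to find $n\le N$ with $i_n=0$.

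Suppose that $i_n>0$. The inclusion
\[
B_n\otimes_{\calO_{S,n}}\calO_{S,n+1}\subset B_{n+1}
\]
gives $\delta_{n+1}\le\delta_n$. If $\delta_{n+1}=\delta_n$, the inclusion is an equality. We may then take $E_{n+1}$ to be the residue field of the local ring $E_n\otimes_{F_n}F_n^{1/p}$. This ring is not reduced, because $E_n/F_n$ is inseparable. Hence $[E_{n+1}:F_{n+1}]<[E_n:F_n]$. The separable degrees are equal, so $i_{n+1}<i_n$.

It follows that the non-negative integer $(a+1)\delta_n+i_n$ decreases strictly as long as $i_n>0$. By Lemma \ref{different}, its initial value is at most
\[
(a+1)\bigl(d(ea+1)-1\bigr)+a=N-1.
\]
Thus $i_n=0$ for some $n\le N$.
\end{proof}

No such uniform $N$ exists in characteristic $p$. For $s\in S$, the extension $y^p-y=s/\pi^{p^j}$ has degree $p$, and its residue field extension remains inseparable over $K_{S,n}$ for every $n<j$.

\begin{cor}\label{finite}
\leavevmode
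\begin{enumerate}
\item For every representation $V$ of $G_K$, we have
\[
\Art_B(V)=\Art(V)=\max_S\Art(V|_{K_S}),
\]
where $S$ runs over the lifts of a fixed $p$-basis of $F$.
\item Assume that $K$ has characteristic $0$, and let $N$ be as in Lemma \ref{level}. There is a lift $S$ such that $LK_{S,N}/K_{S,N}$ has Galois group $G$ and separable residue field extension, and such that its classical upper ramification group of index $r-1$ is $G^r$ for every $r>0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), choose $L$ such that $V$ factors through $G$, and choose $T$ to lift the given $p$-basis. The product of the $\ell_\chi$ is a non-zero polynomial over $\bar F$ in finitely many of the variables $U_t$. If $T$ is non-empty, then $F$ is imperfect and hence infinite. In every case, there is therefore a point $c=(c_t)\in F^T$ at which no $\ell_\chi$ vanishes.

Choose lifts $\tilde c_t\in\calO_K$, and put $S=\{t-\tilde c_t\pi\mid t\in T\}$. In $K_S$ we have $t=[\bar t]+\tilde c_t\pi$, so $u(K_S)=c$. Assertion (1) follows from Theorem \ref{main} and Theorem \ref{criterion} (2).

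Put $G'=\Gal(LK_S/K_S)$. By Theorem \ref{criterion} (1), we have $G'^{\,r-1}_{\cl}=G^r$ for all $r>0$. In particular, $G'$ contains $I$. It also surjects onto $G/I$, since the residue field of $K_S$ is purely inseparable over $F$. Hence $G'=G$, and assertion (2) follows from Lemma \ref{level}.
\end{proof}

\end{document}
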